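\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\title{A Short Proof of the Congruences for the Bailey--Slater SPT-Functions of Group A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jennings-Shaffer found six Ramanujan type congruences for the spt-type functions
attached to Slater's group A, and showed that each comes from the
equidistribution of a crank. We give a short proof of all six equidistribution
statements from classical $q$-series identities. It uses no Lambert series,
modular functions, or machine computation. It includes the case
$pp_2(5n+1)\equiv0\pmod 5$, which the later series method of Garvan and
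Jennings-Shaffer did not reach.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive
integers. Andrews \cite{Andrews} studied the total number
$\operatorname{spt}(n)$ of smallest parts in the partitions of $n$, and found
congruences for it modulo $5$, $7$, and $13$. Andrews, Garvan, and Liang
\cite{AGL} explained the first two by putting a second variable into the
generating function and taking it to be a root of unity. Jennings-Shaffer
\cite{JS} applied this construction to four Bailey pairs from group A of Slater
\cite{Slater}.

Throughout, $0<|q|<1$, and for $0\le n\le\infty$ we write
\[
(a)_n=(a;q)_n=\prod_{m=0}^{n-1}(1-aq^m),\qquad
(a_1,\dots,a_k)_n=(a_1)_n\cdots(a_k)_n .
\]
Let $f_1(n)=n$, $f_2(n)=2n$, $f_3(n)=n^2+n$, and $f_4(n)=n^2$. The four series of
\cite{JS} are
\[
PP_i(z,q)=\sum_{n=1}^\infty
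\frac{q^{f_i(n)}(q^{2n+1})_\infty}{(zq^n,z^{-1}q^n)_\infty}
=\sum_{n=1}^\infty\sum_{m\in\Z}M_i(m,n)z^mq^n,
\qquad PP_i(1,q)=\sum_{n=1}^\infty pp_i(n)q^n .
\]
Thus $pp_1(n)$ counts the pairs of partitions $(\pi_1,\pi_2)$ of total size $n$
in which $\pi_1$ is non-empty, with smallest part $b$ say, and all parts of
$\pi_2$ lie in $[b,2b]$. For $pp_2$, $pp_3$, and $pp_4$, the part $b$ must occur
in $\pi_1$ at least $2$, $b+1$, and $b$ times respectively. Let $M_i(k,\ell,n)$ be
the sum of $M_i(m,n)$ over $m\equiv k\pmod\ell$. We give a new proof of the main
theorem of \cite{JS}, including its crank refinement.

\begin{theorem}[Jennings-Shaffer]\label{ThmMain}
For $n\ge0$,
\begin{align*}
pp_1(3n)\equiv pp_2(3n+1)&\equiv0\pmod3,\\
pp_2(5n+1)\equiv pp_3(5n+4)\equiv pp_4(5n+4)&\equiv0\pmod5,\\
pp_3(7n+1)&\equiv0\pmod7.
\end{align*}
Moreover, for each of these congruences $pp_i(N)\equiv0\pmod\ell$, we have
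$M_i(k,\ell,N)=pp_i(N)/\ell$ for all $k$.
\end{theorem}

The proof in \cite{JS} finds six complete dissections in the manner of Atkin and
Swinnerton-Dyer \cite{AS}. It uses Chan's Lambert series identity \cite{Chan} to
reduce them to identities between modular functions. These are checked with the
valence formula, in one case by expanding past $q^{7804}$. Garvan and
Jennings-Shaffer \cite{GJS} later deduced five of the six cases from single and
double series for the $PP_i(z,q)$. They note that the dissection in \cite{JS}
remains the only proof for $pp_2(5n+1)$, and we know of no later one.

Here we compute only the residue classes that are needed. For $\ell\in\{3,5,7\}$
let $\zeta=\zeta_\ell=e^{2\pi \sqrt{-1}/\ell}$. For a power series
$X=\sum a(n)q^n$ put
\[
[X]_r=\sum_{n\equiv r\ (\mathrm{mod}\ \ell)}a(n)q^n .
\]

\begin{theorem}\label{Thm3}
For $\ell=3$ we have $[PP_1(\zeta,q)]_0=[PP_2(\zeta,q)]_1=0$.
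\end{theorem}

\begin{theorem}\label{Thm54}
For $\ell=5$ we have $[PP_3(\zeta,q)]_4=[PP_4(\zeta,q)]_4=0$.
\end{theorem}

\begin{theorem}\label{Thm51}
For $\ell=5$ we have $[PP_2(\zeta,q)]_1=0$.
\end{theorem}

\begin{theorem}\label{Thm71}
For $\ell=7$ we have $[PP_3(\zeta,q)]_1=0$.
\end{theorem}

\begin{remark}
These four statements imply Theorem \ref{ThmMain}. Indeed, the coefficient of
$q^N$ in $PP_i(\zeta,q)$ is $\sum_{k=0}^{\ell-1}M_i(k,\ell,N)\zeta^k$. Since
$1+x+\dots+x^{\ell-1}$ is irreducible, this vanishes only when the $\ell$ integers
$M_i(k,\ell,N)$ are equal. Their sum is $pp_i(N)$.
\end{remark}

Several ingredients come from earlier work. Lemma \ref{LemSeries} is a variant of
the series identities in \cite{GJS}, and Theorems \ref{Thm3} and \ref{Thm54} were
already deduced from such series there. For Theorems \ref{Thm51} and \ref{Thm71}
we adapt Garvan's approach to Dyson's rank conjectures \cite{GarvanRank}. One
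multiplies by several theta functions, isolates a residue class on which the
power of $z$ is constant modulo $\ell$, and solves the resulting linear
equations. Our contribution is to supply enough such equations for the functions
of group A, by means of Lemmas \ref{LemTheta} and \ref{LemSupport}, and to solve
them for both primes at once in Lemma \ref{LemSolve}.

Section 2 contains these four lemmas. Sections 3 to 6 contain the proofs of the
theorems, and Section 7 records a by-product.

\section{Preliminary identities}

We set
\[
E=(q)_\infty,\qquad
j(z)=(z,q/z,q)_\infty=\sum_{m\in\Z}(-1)^mz^mq^{m(m-1)/2},\qquad
s(z)=\sum_{k\in\Z}(-1)^kz^kq^{k(3k-1)/2}.
\]
The expansion of $j$ is the Jacobi triple product identity, and $s(1)=E$ is the
pentagonal number theorem. From the product, $j(q/z)=j(z)$ and
$j(qz)=j(1/z)=-z^{-1}j(z)$. The only other results we quote are the following
classical identities (see \cite{AndrewsBook,Berndt}). They are the finite triple
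product identity, the Durfee rectangle identity (for integers $a\ge0$), two sums
of Euler, and three consequences of the triple product due to Gauss and Jacobi:
\begin{gather}
\frac{(z,q/z)_n}{(q)_{2n}}
=\sum_{k=-n}^n\frac{(-1)^kz^kq^{k(k-1)/2}}{(q)_{n-k}(q)_{n+k}},
\qquad
\sum_{m\ge0}\frac{q^{m(m+a)}}{(q)_m(q)_{m+a}}=\frac1E,
\label{EqFinite}\\
\sum_{m\ge0}\frac{x^m}{(q)_m}=\frac1{(x)_\infty}\quad(|x|<1),\qquad
\sum_{r\ge0}\frac{(-x)^rq^{r(r-1)/2}}{(q)_r}=(x)_\infty,
\label{EqEuler}\\
\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}=\sum_{m\ge0}q^{m(m+1)/2},\quad
\frac{E}{(-q)_\infty}=\sum_{m\in\Z}(-1)^mq^{m^2},\quad
E^3=\sum_{m\ge0}(-1)^m(2m+1)q^{m(m+1)/2}.
\label{EqGauss}
\end{gather}

We treat the $PP_i$ in pairs. Define
\[
F(z)=\sum_{n\ge0}\frac{q^{n}(q^{2n+1})_\infty}{(zq^n,q^{n+1}/z)_\infty},\qquad
G(z)=\sum_{n\ge0}\frac{q^{n^2}(q^{2n+1})_\infty}{(zq^n,q^{n+1}/z)_\infty},\qquad
C(z)=\frac{E^2}{j(z)} .
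\]
The term $n=0$ of each sum is $C(z)$. Cancelling a factor $1-q^n/z$ in each
summand gives
\begin{equation}\label{EqPairs}
PP_1(z,q)-z^{-1}PP_2(z,q)=F(z)-C(z),\qquad
PP_4(z,q)-z^{-1}PP_3(z,q)=G(z)-C(z).
\end{equation}
Each $PP_i$ is invariant under $z\mapsto1/z$, so $PP_i(\zeta,q)$ has real
coefficients. As $1$ and $\zeta^{-1}$ are linearly independent over $\mathbb R$,
each equation in \eqref{EqPairs} at $z=\zeta$ determines both series on its left.

\begin{lemma}\label{LemSeries}
Let
\[
Q(k,r)=\frac{k(k+1)}2+\frac{r(r+1)}2+2kr,\qquad
c_k=\sum_{r\ge0}(-1)^{k+r}q^{Q(k,r)},\qquad H(z)=\sum_{k\in\Z}c_kz^k .
\]
Then $j(z)F(z)=H(z)$, $j(z)G(z)=E\,s(z)$, and $H(1)=E^2$.
\end{lemma}

\begin{proof}
By the first identity in \eqref{EqFinite} and absolute convergence,
\begin{equation}\label{EqExpand}
j(z)F(z)=E^2\sum_{n\ge0}\frac{q^n(z,q/z)_n}{(q)_{2n}}
=\sum_{k\in\Z}(-1)^kz^kq^{k(k-1)/2}
\sum_{n\ge|k|}\frac{E^2q^n}{(q)_{n-k}(q)_{n+k}} .
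\end{equation}
Put $n=m+k$, and note that $(q^{m+2k+1})_\infty=0$ when $m+2k<0$. By
\eqref{EqEuler} the inner sum is
\[
Eq^k\sum_{m\ge0}\frac{q^m(q^{m+2k+1})_\infty}{(q)_m}
=Eq^k\sum_{r\ge0}\frac{(-1)^rq^{r(r+1)/2+2kr}}{(q)_r(q^{r+1})_\infty}
=q^k\sum_{r\ge0}(-1)^rq^{r(r+1)/2+2kr}.
\]
This proves the first claim. It also shows that $c_k$ is a power series divisible
by $q^{|k|}$, so residue classes may be extracted from $H$ term by term. For $G$,
the factor $q^n$ in \eqref{EqExpand} becomes $q^{n^2}$, and the inner sum is
$Eq^{k^2}$ by the second identity in \eqref{EqFinite} with $a=2|k|$. Finally, the
middle expression in \eqref{EqExpand} equals $E^2$ at $z=1$.
\end{proof}

The case $u=v$ of the next identity is the quintuple product identity. The proof
is a standard lattice rearrangement, and we claim no novelty for it.

\begin{lemma}\label{LemTheta}
For non-zero $u$ and $v$,
\[
j(uv)\,s(u/v)=j(u)\,s(uv^2)+u\,j(v)\,s(u^{-2}v^{-1}).
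\]
\end{lemma}

\begin{proof}
Consider the monomials $x^ay^bw^cq^{(a^2+b^2+c^2-1)/4}$ with $a,b,c\in\Z$ and
$a+b+c=-1$. Let $S_x$, $S_y$, $S_w$ be the sums of those in which only $a$, only
$b$, only $c$ is odd, respectively. The substitution $(a,b,c)=(m+k-1,k-m,-2k)$
runs through the triples with $c$ even, and gives
\[
x^{-1}j(x/y)\,s(xy/w^2)=S_x-S_y .
\]
Hence the three cyclic permutations of the left side sum to zero. Now take
$(x,y,w)=(uv,v,1)$ and multiply by $uv$.
\end{proof}

The next lemma is the key to the case $pp_2(5n+1)$.

\begin{lemma}\label{LemSupport}
The function $K(z)=z\,j(z^2)F(z)$ is holomorphic for $z\ne0$, and $K(1)=2E^2$.
Write $K(z)=\sum_{k,n}e(k,n)z^kq^n$ and
\[
D(k,n)=16n-3k^2+8k-4 .
\]
Then $e(k,n)=0$ unless $|D(k,n)|$ is a perfect square (possibly zero).
\end{lemma}

\begin{proof}
Let $\rho(z)=z\,j(z^2)/j(z)$. This is holomorphic for $z\neq0$, and
\[
\rho(1)=2,\qquad \rho(q/z)=-\rho(z),\qquad \rho(qz)=-z^{-3}\rho(z).
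\]
Since $K=\rho H$, the first two claims follow. For the last, we first reduce to
$k=1,2,3$ and then compute these coefficients.

\emph{Reduction.} Since $Q(k,r+2)=Q(k+1,r)+3k+2$, separating the terms $r=0,1$
gives
\[
c_k=(-1)^kq^{k(k+1)/2}(1-q^{2k+1})-q^{3k+2}c_{k+1}.
\]
Thus $H(z)=j(qz)-q\,j(q^3z)-(qz)^{-1}H(q^3z)$. We multiply by
$\rho(z)=-(qz)^9\rho(q^3z)$ and use $j(q^3z)=-(qz)^{-3}j(z)$ to get the first of
the equations
\begin{equation}\label{EqFunctional}
K(z)=(qz)^8K(q^3z)+(q^{-2}z^{-2}-1)\,j(z^2),\qquad K(q/z)=-K(z).
\end{equation}
The second holds because $F(q/z)=F(z)$.

Call $(k,n)\in\Z^2$ \emph{bad} if $|D(k,n)|$ is not a square. No bad pair occurs
in $(q^{-2}z^{-2}-1)j(z^2)$, since
\[
D\left(2m,\tfrac{m(m-1)}2\right)=-4(m-1)^2,\qquad
D\left(2m-2,\tfrac{m(m-1)}2-2\right)=-4(m-4)^2 .
\]
Also $D(k+8,n+3k+8)=D(k,n)=D(-k,n+k)$. So for bad $(k,n)$,
\eqref{EqFunctional} gives
\[
e(k+8,n+3k+8)=e(k,n)=-e(-k,n+k),
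\]
and all three pairs are bad. It therefore suffices to treat $0\le k\le4$. For
$k=0$ and $k=4$ these relations give $e(k,n)=-e(k,n)$, so only $k=1,2,3$ remain.

\emph{The three coefficients.} We have
$K(z)=\sum_{n\ge0}q^n(q^{2n+1})_\infty W_n(z)$, where, with $t=q^n$,
\[
W_n(z)=\frac{z\,j(z^2)}{(tz,tq/z)_\infty}=E\rho(z)(z,q/z)_n=\sum_{k\in\Z}w_kz^k .
\]
From $W_n(q/z)=-W_n(z)$ we get $w_0=0$. The function
\[
z^{-2}(1-tz)W_n(z)=\frac{z^{-1}j(z^2)}{(tqz,tq/z)_\infty}
\]
changes sign under $z\mapsto1/z$. Its coefficients of $z^0$ and $z^{\pm1}$ then
give $w_2=tw_1$ and $w_3-tw_2=-w_1$. The coefficient of $z$ in
$W_{n+1}(z)=(1-tz)(1-tq/z)W_n(z)$ is $(1+t^2q)w_1-tqw_2=w_1$, so $w_1$ does not
depend on $n$. As $W_n(z)\to z\,j(z^2)$ locally uniformly, $w_1=1$. (This is a
degenerate case of the Askey--Wilson integral \cite{AW}.) Thus
$(w_1,w_2,w_3)=(1,q^n,q^{2n}-1)$, and the coefficients of $z$, $z^2$, $z^3$ in $K$
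are
\[
e_1=E\sum_{n\ge0}\frac{q^n}{(q)_{2n}},\qquad
e_2=E\sum_{n\ge0}\frac{q^{2n}}{(q)_{2n}},\qquad
e_3=-E\sum_{n\ge1}\frac{q^n}{(q)_{2n-1}} .
\]
Put $q=p^2$. By \eqref{EqEuler} and \eqref{EqGauss},
\[
e_1-p^{-1}e_3=\frac{E}{(p;q)_\infty}=\sum_{m\ge0}p^{m(m+1)/2},\qquad
2e_2=1+\frac{E}{(-q)_\infty}=1+\sum_{m\in\Z}(-1)^mq^{m^2}.
\]
So if $e(1,n)\ne0$, then $2n$ is triangular and $D(1,n)=8(2n)+1$ is a square. If
$e(3,n)\ne0$, then $2n-1$ is triangular and $D(3,n)=8(2n-1)+1$ is a square. If
$e(2,n)\neq0$, then $n$ is a square and so is $D(2,n)=16n$.
\end{proof}

The last lemma is finite Fourier inversion. For $\ell=5$ or $7$ we put
\[
h=\frac{\ell-1}2,\qquad d=\ell-3,\qquad \Delta=[E^2]_d,\qquad
\theta_i=\zeta^{hi}j(\zeta^i).
\]
Then $\theta_i$ depends only on $i$ modulo $\ell$, $\theta_{-i}=-\theta_i$, and
$C(\zeta)=\zeta^hE^2/\theta_1$.

\begin{lemma}\label{LemSolve}
Let $X$ be a power series in $q$, and suppose that
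\begin{align}
[\theta_iX]_d&=i\,\zeta^{h-1}\Delta &&\text{for } 1\le i\le h,\label{EqHypX}\\
[\theta_iC(\zeta)]_d&=i\,\zeta^{h}\Delta &&\text{for } 1\le i\le h+1,\ i\ne h.
\label{EqHypC}
\end{align}
Then $[X-C(\zeta)]_1=-\Delta/J$, where
$J=\sum_{m\equiv h\ (\mathrm{mod}\ \ell)}(-1)^mq^{m(m-1)/2}$. In particular,
$[X-C(\zeta)]_1$ has real coefficients.
\end{lemma}

\begin{proof}
The series for $j$ gives
$\ell J=\sum_{i=-h}^h\zeta^i\theta_i=\sum_{i=1}^h(\zeta^i-\zeta^{-i})\theta_i$.
The series $J$ is non-zero, and its exponents are congruent to $h(h-1)/2=d-1$
modulo $\ell$. So for every power series $Y$,
\[
\ell J\,[Y]_1=\sum_{i=1}^h(\zeta^i-\zeta^{-i})[\theta_iY]_d .
\]
Since $\theta_h=-\theta_{h+1}$, \eqref{EqHypC} gives
$[\theta_hC(\zeta)]_d=(h-\ell)\zeta^h\Delta$. The sum
$\omega=\sum_{i=-h}^hi\,\zeta^i$ satisfies $(1-\zeta)\omega=-\ell\zeta^{-h}$.
Hence
\[
\ell J\,[X-C(\zeta)]_1
=\Big(\zeta^{h-1}\omega-\zeta^h\big(\omega-\ell(\zeta^h-\zeta^{-h})\big)\Big)\Delta
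=\big(-\ell\zeta^{-1}+\ell(\zeta^{-1}-1)\big)\Delta=-\ell\Delta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Thm3}}

Here $j(\zeta)=(1-\zeta)(q^3;q^3)_\infty$, so Lemma \ref{LemSeries} gives
\[
F(\zeta)-C(\zeta)=\frac{H(\zeta)-H(1)}{j(\zeta)}
=\frac1{(q^3;q^3)_\infty}\sum_{k\in\Z}\frac{\zeta^k-1}{1-\zeta}\,c_k .
\]
The factor in front of $c_k$ is $0$, $-1$, $\zeta^{-1}$ for $k\equiv0,1,2\pmod3$.
By \eqref{EqPairs},
\[
PP_1(\zeta,q)=\frac{-1}{(q^3;q^3)_\infty}\sum_{k\equiv1\ (\mathrm{mod}\ 3)}c_k,
\qquad
PP_2(\zeta,q)=\frac{-1}{(q^3;q^3)_\infty}\sum_{k\equiv2\ (\mathrm{mod}\ 3)}c_k .
\]
For $r\equiv0,1,2$, the residues of $Q(k,r)$ modulo $3$ are $1,1,2$ when
$k\equiv1$, and $0,2,2$ when $k\equiv2$. So the first series has no exponent
congruent to $0$, and the second has none congruent to $1$. \qed

\section{Proof of Theorem \ref{Thm54}}

We argue as Garvan did for the crank of vector partitions \cite{GarvanCrank}.
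Since $j(\zeta)j(\zeta^2)=(1-\zeta)(1-\zeta^2)E\,(q^5;q^5)_\infty$, Lemma
\ref{LemSeries} gives
\[
G(\zeta)-C(\zeta)
=\frac{j(\zeta^2)\,\big(s(\zeta)-s(1)\big)}{(1-\zeta)(1-\zeta^2)(q^5;q^5)_\infty}.
\]
In the series for $j(\zeta^2)$, the terms with $m\equiv3\pmod5$ cancel under
$m\mapsto1-m$, and the other exponents are $0$ or $1$ modulo $5$. The exponents in
$s$ are $0$, $1$, or $2$ modulo $5$. Hence $[G(\zeta)-C(\zeta)]_4=0$, and both
claims follow from \eqref{EqPairs}. \qed

\section{Proof of Theorem \ref{Thm51}}

Here $h=d=2$. We verify the hypotheses of Lemma \ref{LemSolve} for $X=F(\zeta)$.

First, $24Q(k,r)+2=3(2k+4r+1)^2-(6r+1)^2$, and $3$ is not a square modulo $5$. So
$Q(k,r)\equiv2\pmod5$ forces $k\equiv r\equiv-1\pmod5$. By Lemma \ref{LemSeries},
\[
[\theta_1F(\zeta)]_2=\zeta^2[H(\zeta)]_2=\zeta[H(1)]_2=\zeta\Delta .
\]
Next, if $n\equiv2\pmod5$, then $D(k,n)\equiv2(k-3)^2\pmod5$. Neither $2$ nor $-2$
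is a square modulo $5$, so by Lemma \ref{LemSupport}, $e(k,n)\ne0$ forces
$k\equiv3\pmod5$. Thus
\[
[\theta_2F(\zeta)]_2=\zeta^3[K(\zeta)]_2=\zeta^6[K(1)]_2=2\zeta\Delta .
\]
This proves \eqref{EqHypX}.

The case $i=1$ of \eqref{EqHypC} is immediate. For $i=3$, write $E=E_0+E_1+E_2$
with $E_r=[E]_r$. These three pieces come from the terms of $s(1)$ with
$k\equiv0,2$, with $k\equiv1$, and with $k\equiv3,4\pmod5$. By \eqref{EqGauss},
$0=[E^3]_2=3E_0(E_0E_2+E_1^2)$. This gives the classical relation
$E_0E_2=-E_1^2$, and so $\Delta=E_1^2+2E_0E_2=-E_1^2$. Lemma \ref{LemTheta} with
$u=v=\zeta$ gives
\[
\frac{E\theta_2}{\theta_1}=\zeta^2s(\zeta^3)+\zeta^{-2}s(\zeta^{-3})
=(\zeta^2+\zeta^3)E_0+2E_1+(\zeta+\zeta^4)E_2 .
\]
Since $\theta_3=-\theta_2$, we obtain
\[
[\theta_3C(\zeta)]_2=-\zeta^2\left[\frac{E^2\theta_2}{\theta_1}\right]_2
=-\zeta^2(2E_1^2-E_0E_2)=3\zeta^2\Delta .
\]
Lemma \ref{LemSolve} now shows that $[F(\zeta)-C(\zeta)]_1$ has real coefficients.
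By \eqref{EqPairs}, $[PP_2(\zeta,q)]_1=0$. \qed

\section{Proof of Theorem \ref{Thm71}}

Here $h=3$ and $d=4$. Put
\[
\sigma_a=\zeta^as(\zeta^a)=\sum_{k\in\Z}(-1)^k\zeta^{a(k+1)}q^{k(3k-1)/2},
\]
so that $\sigma_0=E$. An exponent $n=k(3k-1)/2+m(3m-1)/2$ in $\sigma_a\sigma_b$
satisfies $24n+2=(6k-1)^2+(6m-1)^2$. As $-1$ is not a square modulo $7$, the
condition $n\equiv4\pmod7$ forces $k\equiv m\equiv-1\pmod7$. Hence
\begin{equation}\label{EqSigma}
[\sigma_a\sigma_b]_4=[\sigma_0^2]_4=\Delta\qquad\text{for all }a,b\in\Z .
\end{equation}
Lemma \ref{LemTheta} with $u=\zeta^a$ and $v=\zeta^b$, multiplied by
$\zeta^{4a+2b}$, reads
$\theta_{a+b}\sigma_{a-b}=\theta_a\sigma_{a+2b}+\theta_b\sigma_{-2a-b}$. In
particular,
\[
\theta_2\sigma_0=\theta_1(\sigma_3+\sigma_{-3}),\qquad
\theta_3\sigma_1=\theta_2\sigma_4+\theta_1\sigma_{-5},\qquad
\theta_4\sigma_0=\theta_2(\sigma_6+\sigma_{-6}).
\]
We have $C(\zeta)=\zeta^3\sigma_0^2/\theta_1$, and
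$G(\zeta)=\zeta^2\sigma_0\sigma_1/\theta_1$ by Lemma \ref{LemSeries}. Therefore
\begin{align*}
\zeta^{-2}\theta_1G(\zeta)&=\sigma_0\sigma_1,&
\zeta^{-3}\theta_1C(\zeta)&=\sigma_0^2,\\
\zeta^{-2}\theta_2G(\zeta)&=(\sigma_3+\sigma_{-3})\sigma_1,&
\zeta^{-3}\theta_2C(\zeta)&=(\sigma_3+\sigma_{-3})\sigma_0,\\
\zeta^{-2}\theta_3G(\zeta)&=(\sigma_3+\sigma_{-3})\sigma_4+\sigma_0\sigma_{-5},&
\zeta^{-3}\theta_4C(\zeta)&=(\sigma_3+\sigma_{-3})(\sigma_6+\sigma_{-6}).
\end{align*}
In each formula with $\theta_i$ on the left, the right side is a sum of $i$
products $\sigma_a\sigma_b$. So \eqref{EqSigma} gives \eqref{EqHypX} and
\eqref{EqHypC} with $X=G(\zeta)$. By Lemma \ref{LemSolve},
$[G(\zeta)-C(\zeta)]_1$ has real coefficients, and \eqref{EqPairs} gives
$[PP_3(\zeta,q)]_1=0$. This also completes the proof of Theorem \ref{ThmMain}.
\qed

\section{Remarks}

We have not rederived the complete dissections of \cite{JS}, since the point of
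the argument is that Theorem \ref{ThmMain} does not require them. The
interpretation of $M_i(m,n)$ by cranks of partition pairs, in
\cite[Section 9]{JS}, is also independent of those dissections.

Because the series were treated in pairs, the last two proofs also evaluate the
other member of each pair as $-\Delta/J$. The triple product identity gives
\begin{align*}
\Delta&=-q^2(q^{25};q^{25})_\infty^2,&
J&=q\,(q^5,q^{20},q^{25};q^{25})_\infty &&\text{for }\ell=5,\\
\Delta&=q^4(q^{49};q^{49})_\infty^2,&
J&=-q^3(q^7,q^{42},q^{49};q^{49})_\infty &&\text{for }\ell=7.
\end{align*}
Here $\Delta$ is minus the square of the part of $s(1)$ with $k\equiv1\pmod5$ in
the first case, and the square of the part with $k\equiv-1\pmod7$ in the second.
Consequently
\[
[PP_1(\zeta_5,q)]_1=\frac{q\,(q^{25};q^{25})_\infty}{(q^5,q^{20};q^{25})_\infty},
\qquad
[PP_4(\zeta_7,q)]_1=\frac{q\,(q^{49};q^{49})_\infty}{(q^7,q^{42};q^{49})_\infty}.
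\]
Neither $PP_1(\zeta_5,q)$ nor $PP_4(\zeta_7,q)$ is among the series dissected in
\cite{JS}.

\begin{thebibliography}{99}

\bibitem{AndrewsBook}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{Andrews}
G.~E. Andrews, The number of smallest parts in the partitions of $n$,
\emph{J. Reine Angew. Math.} 624 (2008), 133--142.

\bibitem{AGL}
G.~E. Andrews, F.~G. Garvan, and J.~Liang, Combinatorial interpretations of
congruences for the spt-function, \emph{Ramanujan J.} 29 (2012), 321--338.

\bibitem{AW}
R.~Askey and J.~Wilson, Some basic hypergeometric orthogonal polynomials that
generalize Jacobi polynomials, \emph{Mem. Amer. Math. Soc.} 54 (1985), no.~319.

\bibitem{AS}
A.~O.~L. Atkin and P.~Swinnerton-Dyer, Some properties of partitions,
\emph{Proc. London Math. Soc. (3)} 4 (1954), 84--106.

\bibitem{Berndt}
B.~C. Berndt, \emph{Number Theory in the Spirit of Ramanujan}, American
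Mathematical Society, 2006.

\bibitem{Chan}
S.~H. Chan, Generalized Lambert series identities,
\emph{Proc. London Math. Soc. (3)} 91 (2005), 598--622.

\bibitem{GarvanCrank}
F.~G. Garvan, New combinatorial interpretations of Ramanujan's partition
congruences mod $5$, $7$ and $11$, \emph{Trans. Amer. Math. Soc.} 305 (1988),
47--77.

\bibitem{GarvanRank}
F.~G. Garvan, A new approach to the Dyson rank conjectures, arXiv:2012.06676.

\bibitem{GJS}
F.~G. Garvan and C.~Jennings-Shaffer, Exotic Bailey-Slater spt-functions II:
Hecke-Rogers-type double sums and Bailey pairs from groups A, C, E,
arXiv:1501.06843.

\bibitem{JS}
C.~Jennings-Shaffer, Exotic Bailey-Slater spt-functions I: Group A,
arXiv:1408.5395.

\bibitem{Slater}
L.~J. Slater, A new proof of Rogers's transformations of infinite series,
\emph{Proc. London Math. Soc. (2)} 53 (1951), 460--475.

\end{thebibliography}

\end{document}
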